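\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rinv}{\mathcal{R}^{\mathrm{inv}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tih}{\tilde{h}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Cobordism invariance for metrics with invertible Dirac operator]
{A short proof of cobordism invariance for spaces of metrics with
invertible Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

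\begin{abstract}
We give a short proof that spin cobordant closed connected manifolds of
dimension $n\geq 3$ have homotopy equivalent spaces of metrics with invertible
Dirac operator, which is the main theorem of a paper by Gro{\ss}e and Pederzani.
For a single surgery, the equivalence, its inverse and the homotopies are
explicit convex combinations of metrics. The analysis rests on a Hardy
inequality and a monotonicity formula for harmonic spinors. The argument also
yields the relative statement and applies to Dirac-minimal metrics.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed $n$-manifold $M$ with a fixed orientation and spin structure.
Each Riemannian metric $g$ on $M$ has a Dirac operator $D^g$. We write
$\Rinv(M)$ for the space of all $g$ with $\ker D^g=0$, equipped with the
$C^\infty$-topology.

The index theorem bounds $\dim\ker D^g$ from below by an invariant of the spin
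cobordism class of $M$, and metrics attaining this bound are called
\emph{Dirac-minimal}. On the other hand, the Schr\"odinger--Lichnerowicz formula
\[
(D^g)^2=\nabla^*\nabla+\tfrac14\scal_g
\]
shows that $\Rinv(M)$ contains all metrics of positive scalar curvature.

Both conditions behave well under surgery. Positive scalar curvature survives
surgeries of codimension at least three, by Gromov and Lawson \cite{GL}. B\"ar
and Dahl \cite{BD} proved the same for invertibility of the Dirac operator, and
Ammann, Dahl and Humbert \cite{ADH} extended this to codimension two. For
positive scalar curvature the whole homotopy type is preserved if the reverse
surgery is also allowed.

\begin{theorem*}[Chernysh \cite{Ch}, Walsh \cite{Wa}; see also \cite{EF}]
A surgery of dimension $k$ with $2\leq k\leq n-3$ on a closed $n$-manifold does
not change the homotopy type of its space of positive scalar curvature metrics.
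\end{theorem*}

The subject of this article is the spinorial analogue, the main theorem of
Gro{\ss}e and Pederzani \cite[Thm.~1]{GP}.

\begin{theorem}\label{thm:main}
If two nonempty closed connected spin manifolds $M$ and $\tM$ of dimension
$n\geq 3$ are spin cobordant, then $\Rinv(M)$ and $\Rinv(\tM)$ are homotopy
equivalent.
\end{theorem}

The argument in \cite{GP} is a parametrized form of \cite{ADH}. It normalizes
metrics near the surgery sphere by exponential maps and diffeotopies, blows them
up to metrics with a cylindrical end, grafts torpedoes onto these ends, and
splices two deformations together. We know of no other treatment. The later
papers \cite[Rem.~1.2(3)]{AD} and \cite[Sec.~1]{Lo} credit \cite{GP} with
progress towards the statement but still refer to it as expected. Lockman
\cite{Lo} also points out that it fails for $n=2$, and that together with his
results it gives a metric with harmonic spinors on every closed spin
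$4$-manifold.

Our proof uses no result of \cite{GP} and does not assume the surgery theorem of
\cite{ADH}. For one surgery the homotopy equivalence is
\[
g\longmapsto g+\chi_a\,(h-g)+\chi_{6a}\,(\tih-h).
\]
Here $h$ and $\tih$ are fixed model metrics near the old and the new surgery
sphere, the $\chi_a$ are explicit cut-off functions, and $a=a(g)$ is large. The
same formula defines the inverse, and the composite is undone by enlarging the
cut-off parameter and following two line segments. Two estimates make this work.
\begin{enumerate}[(A)]
\item With a $\ln\ln$ cut-off one can interpolate linearly from $g$ to $h$,
even though $g$ and $h$ differ along the surgery sphere. This removes the
exponential maps and diffeotopies.
\item On a doubly warped tube, the mass of a harmonic spinor on the level sets
of the radius is monotone, whatever the warping functions are. Thus a single
estimate covers the surgery, its reversal and all metrics in between. This
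removes the cylindrical ends, the grafting and the splicing.
\end{enumerate}
Both are direct inequalities on closed manifolds. No limits of spinors are
taken and no singularities have to be removed.

Several ideas are borrowed. The plan of first standardizing the metric and then
showing that harmonic spinors do not concentrate in the glued-in part is that of
\cite{ADH}, and (B) takes the place of the conformal estimate in
\cite[Sec.~3]{ADH}. Transplanting cut-off spinors is the method of
\cite{Ba,BD}. The radial form of the Dirac equation is used in \cite{Ba} and,
for the torpedo, in \cite[App.~A]{GP}. Logarithmic cut-offs are a classical
device; see \cite{BH} for their use in deforming metrics near a submanifold. The
Hardy inequality we need goes back to Leray \cite{Le}, and we integrate the
scalar curvature by parts as in \cite{LL}.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} fixes notation and introduces the cut-off functions.
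Section~\ref{sec:steps} derives the case of one surgery, including its relative
version, from Proposition~\ref{prop:key}. That proposition is proved in
Sections~\ref{sec:stand} and~\ref{sec:core}, which contain (A) and (B).
Section~\ref{sec:main} passes from surgeries to cobordisms. The appendix treats
metrics with nontrivial kernel.

\section{Preliminaries}\label{sec:prelim}

\subsection{On spin surgery}\label{sec:surg}

Let $B^j$ be the open unit ball in $\mathbb R^j$ and $\sigma_j$ the round metric
on $S^j$. Let $k+l+1=n$, let $\iota\colon S^k\times B^{l+1}\to M$ be an
embedding, and put $S=\iota(S^k\times\{0\})$. The \emph{surgery of type $(k,l)$}
along $\iota$ produces
\[
\tM=\big((M\setminus S)\sqcup (B^{k+1}\times S^l)\big)/\!\sim,
\qquad \iota(x,ry)\sim(rx,y),
\]
where $x\in S^k$, $y\in S^l$ and $0<r<1$. With $\tS=\{0\}\times S^l$ we have
\[
M\setminus S=\tM\setminus\tS .
\]
It is a \emph{spin surgery} if $M$ and $\tM$ carry orientations and spin
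structures that agree on this common open set. The situation is symmetric: $M$
arises from $\tM$ by a spin surgery of type $(l,k)$, with the same radial
coordinate $r$.

Until the end of Section~\ref{sec:core} we fix a spin surgery with $k,l\geq 1$.
We also fix metrics $h$ on $M$ and $\tih$ on $\tM$ such that
\[
h=dr^2+\sigma_k+r^2\sigma_l,\qquad \tih=dr^2+r^2\sigma_k+\sigma_l
\qquad\text{for } r\leq\tfrac12 .
\]
The symbol $\|\cdot\|$ denotes the $L^2$-norm. Norms of functions and tensors on
$M$ are taken with respect to $h$, and $\|u\|_{H^1}=\|u\|+\|du\|$. The norm of a
spinor is taken with respect to the metric it belongs to.

\subsection{Facts on the Dirac operator}

All spinors are smooth. We use three standard facts about a closed Riemannian
spin manifold; see \cite{LM} for the first two.
\begin{enumerate}
\item[(D1)] The operator $D^g$ is formally self-adjoint and elliptic. It has
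discrete spectrum and an orthonormal basis of eigenspinors, and the space of
spinors is the direct sum of its kernel and its image. For a smooth function
$\chi$ we have $D^g(\chi\psi)=\chi D^g\psi+\grad\chi\cdot\psi$.
\item[(D2)] The function $u=|\psi|$ is Lipschitz with $|du|_g\leq|\nabla\psi|$
almost everywhere. So the Schr\"odinger--Lichnerowicz formula gives
\[
\int|du|_g^2\dvol_g\leq\|D^g\psi\|^2-\frac14\int\scal_g u^2\dvol_g .
\]
\item[(D3)] If $\Lambda>0$ and $\pm\Lambda$ are not eigenvalues of $D^{g_0}$,
then the number of eigenvalues of $D^g$ in $(-\Lambda,\Lambda)$, counted with
multiplicity, is constant for $g$ in a $C^1$-neighbourhood of $g_0$
\cite[Prop.~7.1]{Ba}.
\end{enumerate}
Over an open set, the spinor bundle and the Dirac operator depend only on the
metric and the spin structure there. Hence a spinor with compact support in an
open set on which two metrics agree is a spinor for both of them.

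\subsection{Cut-off functions}

Fix a smooth $\beta\colon\mathbb R\to[0,1]$ that is $0$ near $(-\infty,1]$ and
$1$ near $[2,\infty)$. For $a>0$ put
\[
L=\ln\ln\frac1r,\qquad \chi_a=\beta(L/a),\qquad
\rho_a=\exp(-e^a),\qquad U_a=\{r\leq\rho_a\}.
\]
Note that $r\leq\rho_a$ means $L\geq a$. We regard $U_a$ as a tube in $M$ or in
$\tM$, and $\chi_a$ as a smooth function on either manifold, extended by zero.
Then
\[
\chi_a \text{ is supported in the interior of } U_a,\qquad
\chi_a=1 \text{ near } U_{2a}.
\]

\begin{lemma}\label{lem:hardy}
There is a constant $C$ such that, for all $a\geq1$ and all Lipschitz functions
$u\colon M\to\mathbb R$,
\[
\|u\,d\chi_a\|+\|u\|_{L^2(U_a)}\leq\frac Ca\,\|u\|_{H^1}.
\]
\end{lemma}

\begin{proof}
On $0<r\leq\frac12$ let $p=|dL|=1/(r\ln\frac1r)$. Then $p'=p^2-p/r$. Since
$l\geq1$,
\[
\diver_h(p\,\partial_r)=p'+lp/r\geq p^2 .
\]
Put $v=\chi_{1/2}u$ and let $s>0$ be small. The divergence theorem gives
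\[
\int_{r>s}p^2v^2\leq-\int_{r=s}pv^2-2\int_{r>s}pv\,\partial_rv
\leq 2\,\|pv\|_{L^2(r>s)}\,\|dv\| .
\]
Letting $s\to0$ we get $\|pu\|_{L^2(U_1)}\leq2\|dv\|\leq C\|u\|_{H^1}$. The claim
follows, because on $U_a\setminus S$ we have $|d\chi_a|\leq(\max|\beta'|)\,p/a$
and $p\geq\frac12\ln\frac1r\geq L\geq a$.
\end{proof}

\section{Steps to prove Theorem~\ref{thm:main}}\label{sec:steps}

The essential case is that of one surgery, cf.\ \cite[Prop.~6]{GP}.

\begin{proposition}\label{prop:surgery}
If $\tM$ arises from the closed spin manifold $M$ by a spin surgery of type
$(k,l)$ with $k,l\geq1$, then $\Rinv(M)\simeq\Rinv(\tM)$.
\end{proposition}

\subsection{Two deformations that preserve invertibility}

For a metric $g$ on $M$ and $a\geq2$ set
\[
g_a=g+\chi_a(h-g).
\]
This is a metric on $M$ that equals $h$ on $U_{2a}$. Call a smooth function
$f=f(r)$ with values in $[0,1]$ \emph{$a$-admissible} if it vanishes outside
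$U_{6a}$ and is constantly $0$ or constantly $1$ near $r=0$. For such $f$ set
\[
g_{a,f}=g_a+f\,(\tih-h)\qquad\text{on } M\setminus S=\tM\setminus\tS .
\]
This tensor equals $g_a$ outside $U_{6a}$ and $(1-f)h+f\tih$ on $U_{2a}$. So it
extends to a metric on $M$ if $f(0)=0$, and to a metric on $\tM$ if $f(0)=1$.

\begin{proposition}[Proved in Sections~\ref{sec:stand} and~\ref{sec:core}]
\label{prop:key}
There is a continuous function $\alpha\colon\Rinv(M)\to[2,\infty)$ such that,
for all $g\in\Rinv(M)$ and $a\geq\alpha(g)$, the following metrics have
invertible Dirac operator:
\begin{enumerate}[(i)]
\item $(1-t)g+tg_a$ for every $t\in[0,1]$;
\item $g_{a,f}$ for every $a$-admissible $f$.
\end{enumerate}
\end{proposition}

What matters in (ii) is that the threshold $\alpha(g)$ is independent of $f$.

\subsection{The homotopy equivalence}\label{sec:he}

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
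Let $\alpha$ be as in Proposition~\ref{prop:key}, and let
$\tilde\alpha\colon\Rinv(\tM)\to[2,\infty)$ be the corresponding function for
the reverse surgery. For metrics $g$ on $M$ and $\tilde g$ on $\tM$ put
\begin{align*}
F_a(g)&=g+\chi_a(h-g)+\chi_{6a}(\tih-h),\\
\tF_b(\tilde g)&=\tilde g+\chi_b(\tih-\tilde g)+\chi_{6b}(h-\tih).
\end{align*}
The metric $F_a(g)$ on $\tM$ looks as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
L & \leq a & [a,2a] & [2a,6a] & [6a,12a] & \geq 12a\\ \hline
F_a(g) & g & \text{from $g$ to $h$} & h & \text{from $h$ to $\tih$} & \tih
\end{array}
\]
It depends continuously on $(a,g)$, since for bounded $a$ it equals $\tih$ on a
fixed neighbourhood of $\tS$, and $\chi_a$ depends smoothly on $a$. The same
reasoning applies to $\tF_b$ and to the homotopies below. By
Proposition~\ref{prop:key}(ii) we obtain continuous maps
\begin{align*}
F&\colon\Rinv(M)\to\Rinv(\tM), & F(g)&=F_{\alpha(g)}(g),\\
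\tF&\colon\Rinv(\tM)\to\Rinv(M), &
\tF(\tilde g)&=\tF_{\tilde\alpha(\tilde g)}(\tilde g).
\end{align*}
By symmetry it suffices to show $\tF\circ F\simeq\mathrm{id}$. The numbers
\[
a=\alpha(g),\qquad c=\max\{\tilde\alpha(F(g)),\,12a\}
\]
depend continuously on $g$. We deform $\tF(F(g))$ to $g$ in three moves.

First, let $b$ increase linearly from $\tilde\alpha(F(g))$ to $c$. The metrics
$\tF_b(F(g))$ lie in $\Rinv(M)$ by Proposition~\ref{prop:key}(ii) for the
reverse surgery. Since $F(g)=\tih$ on $U_{12a}\supset U_c$, the term
$\chi_c(\tih-F(g))$ vanishes. Thus we arrive at
\[
\tF_c(F(g))=g_a+(\chi_{6a}-\chi_{6c})(\tih-h)=g_{a,f},
\qquad f=\chi_{6a}-\chi_{6c}.
\]

Second, $\chi_{6a}=1$ on the support of $\chi_{6c}$. Hence $tf$ is
$a$-admissible and vanishes near $r=0$ for all $t\in[0,1]$. By
Proposition~\ref{prop:key}(ii), the segment $g_{a,tf}$ joins $g_{a,f}$ to $g_a$
in $\Rinv(M)$.

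Third, the segment from $g_a$ to $g$ lies in $\Rinv(M)$ by
Proposition~\ref{prop:key}(i).
\end{proof}

\subsection{The relative version}

Let $K\subset M\setminus S$ be compact. After adding a large constant to
$\alpha$ and $\tilde\alpha$, all cut-off functions above vanish on $K$. Then
$F$, $\tF$ and both homotopies preserve the restriction of the metric to $K$. So
$F$ is a homotopy equivalence over the space of these restrictions, which is the
statement of \cite[Prop.~16]{GP}.

\section{Standardizing by linear interpolation}\label{sec:stand}

Fix $g_0\in\Rinv(M)$. By (D3) there are an open neighbourhood $\mathcal V$ of
$g_0$ and constants $\Lambda,C>0$ such that all $g\in\mathcal V$ satisfy
\begin{equation}\label{eq:V}
C^{-1}h\leq g\leq Ch,\qquad |\nabla^hg|\leq C,\qquad
\operatorname{spec}D^g\cap(-\Lambda,\Lambda)=\emptyset .
\end{equation}
From now on $C$ may change from line to line. It depends only on $h$, $\beta$
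and the constants in \eqref{eq:V}. In particular it is independent of
$g\in\mathcal V$, $a$, $t$ and $f$.

\begin{lemma}\label{lem:stand}
There is $a_0\geq2$ such that, for all $g\in\mathcal V$, $a\geq a_0$ and
$t\in[0,1]$, every spinor $\psi$ of the metric $g'=(1-t)g+tg_a$ satisfies
\begin{equation}\label{eq:stand}
\big\|\,|\psi|\,\big\|_{H^1}\leq C\,\|D^{g'}\psi\| .
\end{equation}
In particular $D^{g'}$ is invertible.
\end{lemma}

\begin{proof}
At each point, $g'=g+t\chi_a(h-g)$ is a convex combination of $g$ and $h$. So
the norms and volume elements of $g$, $g'$ and $h$ are uniformly equivalent, and
the tensor $\Gamma=\nabla^{g'}-\nabla^h$ satisfies
\[
|\Gamma|\leq C|\nabla^hg'|\leq C(1+|d\chi_a|).
\]
The Ricci tensors are related by
\[
\Ric^{g'}_{ij}=\Ric^h_{ij}+\nabla^{g'}_s\Gamma^s_{ij}
-\nabla^{g'}_j\Gamma^s_{si}+(\Gamma*\Gamma)_{ij},
\]
where $\Gamma*\Gamma$ is a universal combination of contractions of
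$\Gamma\otimes\Gamma$. Taking the $g'$-trace yields a vector field $Y$ and a
function $Q$ with
\[
\scal_{g'}=\diver_{g'}Y+Q,\qquad |Y|\leq C|\Gamma|,\qquad
|Q|\leq C(1+|\Gamma|^2).
\]
Let $u=|\psi|$. Insert this formula into (D2) and integrate the divergence term
by parts:
\[
\|du\|^2\leq C\big(\|D^{g'}\psi\|^2+\|u\Gamma\|\,\|du\|
+\|u\|^2+\|u\Gamma\|^2\big).
\]
Absorbing $\|du\|$ and using the bound on $\Gamma$, we get
\begin{equation}\label{eq:garding}
\|u\|_{H^1}\leq C\big(\|D^{g'}\psi\|+\|u\|+\|u\,d\chi_a\|\big).
\end{equation}

To estimate $\|u\|$, note that $\eta=(1-\chi_{a/2})\psi$ is supported in
$M\setminus U_a$, where $g'=g$. So $\eta$ is a spinor on $(M,g)$, and
\eqref{eq:V} gives
\begin{equation}\label{eq:gap}
\|\eta\|\leq\Lambda^{-1}\|D^g\eta\|
\leq C\big(\|D^{g'}\psi\|+\|u\,d\chi_{a/2}\|\big).
\end{equation}
Moreover $\|u\|\leq C\|\eta\|+\|u\|_{L^2(U_{a/2})}$. We substitute these two
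bounds into \eqref{eq:garding} and apply Lemma~\ref{lem:hardy} with parameters
$a$ and $a/2$:
\[
\|u\|_{H^1}\leq C\|D^{g'}\psi\|+\frac Ca\,\|u\|_{H^1}.
\]
For $a\geq a_0:=\max\{2,2C\}$ the last term can be absorbed.
\end{proof}

\section{Changing the core---Proof of Proposition~\ref{prop:key}}
\label{sec:core}

\subsection{A monotonicity formula}

\begin{lemma}\label{lem:mono}
Equip $(0,R)\times S^k\times S^l$ with a spin structure and a metric
\[
G=dr^2+w_1(r)^2\sigma_k+w_2(r)^2\sigma_l ,
\]
where $w_1,w_2$ are smooth and positive, and $(w_1,w_2)$ equals $(1,r)$ or
$(r,1)$ for small $r$. Suppose that $D^G\varphi=0$ and that $|\varphi|$ and
$|\nabla\varphi|_G$ are bounded. Then the integral $I(r)$ of $|\varphi|^2$ over
$\{r\}\times S^k\times S^l$, taken with the volume element induced by $G$, is a
nondecreasing function of $r$.
\end{lemma}

\begin{proof}
Let $G_0=dr^2+\sigma_k+\sigma_l$. Below, $e$ denotes a $G_0$-unit vector tangent
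to the $j$-th sphere factor, $j=1,2$. The map $\partial_r\mapsto\partial_r$,
$e\mapsto e/w_j$ takes $G_0$-orthonormal frames to $G$-orthonormal frames and
identifies the two spinor bundles. We use the Clifford multiplication and the
connection $\nabla^0$ of $G_0$. In corresponding frames the connection forms
differ only by the terms coming from $\nabla^G_e\partial_r=w_j'\,e/w_j$. Hence
on spinors (cf.\ \cite[Sec.~3]{BGM})
\begin{equation}\label{eq:conn}
\nabla^G_{\partial_r}=\nabla^0_{\partial_r},\qquad
\nabla^G_e=\nabla^0_e+\tfrac12w_j'\,\partial_r\cdot e\,\cdot{} .
\end{equation}
Let $A_j=\partial_r\cdot\sum_e e\cdot\nabla^0_e$, where $e$ runs through an
orthonormal basis of the $j$-th factor, and let $J=w_1^kw_2^l$. Then
\eqref{eq:conn} gives
\[
D^G=\partial_r\cdot\Big(\nabla^0_{\partial_r}+\frac{J'}{2J}
-\frac{A_1}{w_1}-\frac{A_2}{w_2}\Big).
\]
The $A_j$ are $r$-independent operators on the closed manifold $S^k\times S^l$.
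They are formally self-adjoint for the $L^2$-product $(\cdot,\cdot)$ of
$\sigma_k+\sigma_l$. They anticommute, because vectors from different factors
anticommute and the mixed curvature of a product vanishes. Therefore
$\operatorname{Re}(A_1\omega,A_2\omega)=0$ for every $\omega$.

Now put $\omega(r)=J(r)^{1/2}\varphi(r,\cdot)$ and
$q_j=(A_j\omega,\omega)\in\mathbb R$. Then $I=(\omega,\omega)$, and
$D^G\varphi=0$ reads $\omega'=w_1^{-1}A_1\omega+w_2^{-1}A_2\omega$. Consequently
\[
I'=\frac{2q_1}{w_1}+\frac{2q_2}{w_2},\qquad
q_j'=2\operatorname{Re}(A_j\omega,\omega')
=\frac{2}{w_j}\,(A_j\omega,A_j\omega)\geq0 .
\]
Near $r=0$ the functions $w_j$ and $w_j'$ are bounded, so $A_j\varphi$ is
bounded there by \eqref{eq:conn}. Hence $q_j=J\,(A_j\varphi,\varphi)\to0$ as
$r\to0$. It follows that $q_j\geq0$, and so $I'\geq0$.
\end{proof}

\subsection{Invertibility for all admissible functions}

\begin{lemma}\label{lem:core}
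There is $a_1\geq a_0$ such that $g_{a,f}$ has invertible Dirac operator for all
$g\in\mathcal V$, all $a\geq a_1$ and all $a$-admissible $f$.
\end{lemma}

\begin{proof}
Let $a\geq a_0$, and let $\varphi$ be a harmonic spinor of $G=g_{a,f}$, on $M$
or on $\tM$ as the case may be. The spinor $\xi=(1-\chi_{3a})\varphi$ is
supported outside $U_{6a}$, where $G=g_a$. So $\xi$ is also a spinor on
$(M,g_a)$, and
\[
D^{g_a}\xi=-\grad\chi_{3a}\cdot\varphi .
\]

On $U_{2a}$ the metric $G=(1-f)h+f\tih$ has the form required in
Lemma~\ref{lem:mono}, with $w_1^2=1-f+fr^2$ and $w_2^2=(1-f)r^2+f$. Both
$\varphi$ and $\nabla\varphi$ are bounded, since $\varphi$ is smooth on a closed
manifold. For $\rho=\rho_{3a}$ we have $2\rho<\rho_{2a}$, and hence
\[
\int_{U_{3a}}|\varphi|^2\dvol_G=\int_0^\rho I(r)\,dr
\leq\int_\rho^{2\rho}I(r)\,dr\leq\|\xi\|^2 .
\]
Here we used that $\xi=\varphi$ outside $U_{3a}$. For the same reason we
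conclude that
\begin{equation}\label{eq:mass}
\|\varphi\|^2\leq2\|\xi\|^2 .
\end{equation}

By Lemma~\ref{lem:stand} with $t=1$ and (D1), there is a spinor $\psi$ on
$(M,g_a)$ with $D^{g_a}\psi=\xi$ and $\|\,|\psi|\,\|_{H^1}\leq C\|\xi\|$. On the
support of $d\chi_{3a}$ we have $G=g_a=h$. So Lemma~\ref{lem:hardy} and
\eqref{eq:mass} give
\[
\|\xi\|^2=(\xi,D^{g_a}\psi)_{L^2}=(D^{g_a}\xi,\psi)_{L^2}
\leq\|\varphi\|\,\big\|\,|\psi|\,d\chi_{3a}\big\|
\leq\frac Ca\,\|\xi\|^2 .
\]
For $a\geq a_1:=\max\{a_0,2C\}$ this forces $\xi=0$, and then $\varphi=0$ by
\eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemmas~\ref{lem:stand} and~\ref{lem:core}, the space $\Rinv(M)$ is covered by
open sets $\mathcal V_i$ with numbers $\alpha_i\geq2$ such that (i) and (ii)
hold for $g\in\mathcal V_i$ and $a\geq\alpha_i$. The space is metrizable, so
there is a locally finite partition of unity $(\tau_i)$ subordinate to this
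cover. Put $\alpha=\sum_i\alpha_i\tau_i$. For each $g$, some index $i$ with
$\tau_i(g)>0$ satisfies $\alpha_i\leq\alpha(g)$. Since $g\in\mathcal V_i$, (i)
and (ii) hold for all $a\geq\alpha(g)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A diffeomorphism preserving orientation and spin structure induces a
homeomorphism of the spaces $\Rinv$. By Proposition~\ref{prop:surgery} it
therefore suffices to connect $M$ and $\tM$, up to such diffeomorphisms, by spin
surgeries with $k,l\geq1$. This is standard handle trading, and the following
argument works for all $n\geq3$.

Let $W$ be a spin cobordism from $M$ to $\tM$. After taking the interior
connected sum of its components we may assume that $W$ is connected. A connected
cobordism with two nonempty ends carries a Morse function without critical
points of index $0$ or $n+1$ whose critical values are distinct and ordered by
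index \cite[Lem.~2.8, Thm.~4.8, Thm.~8.1 (index~0)]{Mi}. Passing a critical
point of index $k+1$ changes the level set by a surgery of type $(k,n-1-k)$, and
the complements of the two spheres are identified by the gradient flow
\cite[\S3]{Mi}. This identification respects the spin structures induced from
$W$. So we obtain a sequence of spin surgeries from $M$ to $\tM$ in which
$k\in\{0,\dots,n-1\}$ is nondecreasing.

All manifolds in this sequence are connected. Indeed, a surgery with $l\geq1$
preserves connectedness, because its sphere has codimension at least two. The
surgeries with $l=0$ come last, and read backwards from $\tM$ they have type
$(0,n-1)$.

It remains to replace a spin surgery of type $(0,n-1)$ on a connected manifold
$N$ by one of type $(n-2,1)$. By the disc theorem \cite[Ch.~8, \S3]{Hi}, the two
balls of the first surgery can be moved into standard position inside one chart.
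The result is orientable, so it is the spin connected sum
$N\#(S^{n-1}\times S^1)$ for some orientation and spin structure on the second
summand.

On the other hand, the surgery of type $(n-2,1)$ along the standard
$S^{n-2}\subset S^n$ completes $S^n\setminus S^{n-2}\cong B^{n-1}\times S^1$ to
$S^{n-1}\times S^1$. It is a spin surgery, since both spin structures on
$B^{n-1}\times S^1$ extend. Performed in the second summand of $N=N\#S^n$, it
also yields $N\#(S^{n-1}\times S^1)$.

Finally, all choices of orientation and spin structure on $S^{n-1}\times S^1$
are diffeomorphic. A reflection reverses the orientation. For a given
orientation there are two spin structures, as $n\geq3$. They are interchanged by
$(x,\theta)\mapsto(R_\theta x,\theta)$, where $R_\theta$ rotates the first two
coordinates by the angle $\theta$: this map fixes a circle $\{x_0\}\times S^1$
and changes its normal framing by one full twist. So the two surgeries give the
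same spin manifold. As $n-2\geq1$, this proves Theorem~\ref{thm:main}.\qed

\appendix
\section{Metrics with nontrivial kernel}

For an integer $m\geq0$ let $\mathcal R^{\leq m}(M)$ be the space of metrics
with $\dim\ker D^g\leq m$.

\begin{theorem}
For $M$ and $\tM$ as in Theorem~\ref{thm:main} and every $m\geq0$, we have
$\mathcal R^{\leq m}(M)\simeq\mathcal R^{\leq m}(\tM)$.
\end{theorem}

If $m$ is the lower bound from the index theorem, these are the spaces of
Dirac-minimal metrics. Their invariance under surgery was anticipated in
\cite[Rem.~1.2(3)]{AD}.

\begin{proof}
It suffices to prove Proposition~\ref{prop:key} on $\mathcal R^{\leq m}(M)$,
with invertibility replaced by $\dim\ker\leq m$. Sections~\ref{sec:he}
and~\ref{sec:main} then apply unchanged.

Let $g_0\in\mathcal R^{\leq m}(M)$. By (D3) we can replace the last condition in
\eqref{eq:V} by $\dim E_g\leq m$, where $E_g$ is the sum of the eigenspaces of
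$D^g$ for the eigenvalues in $(-\Lambda,\Lambda)$. In the proof of
Lemma~\ref{lem:stand} the spectral gap enters only in \eqref{eq:gap}, which
still holds if $\eta\perp E_g$. Hence \eqref{eq:stand} holds on the subspace
\[
X=\{\psi : (1-\chi_{a/2})\psi\perp E_g\},
\]
which has codimension at most $m$. In particular $D^{g'}$ is injective on $X$,
so $\dim\ker D^{g'}\leq m$.

Now take $t=1$. By (D1) the operator $D^{g_a}$ has index zero. As it is
injective on $X$, the space $D^{g_a}X$ has the same codimension as $X$. The
proof of Lemma~\ref{lem:core} shows that a harmonic spinor $\varphi$ of
$g_{a,f}$ vanishes whenever $(1-\chi_{3a})\varphi\in D^{g_a}X$. This requirement
consists of at most $m$ linear conditions on $\varphi$, so
$\dim\ker D^{g_{a,f}}\leq m$. The function $\alpha$ is then constructed as
before.
\end{proof}

\end{document}
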